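\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\renewcommand{\O}{\Omega}
\renewcommand{\d}{\delta}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline\Omega}
\DeclareMathOperator{\sign}{sign}

\title{Linear diffusion with a singular potential and an unbounded flow:\\ a short proof of existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D\'iaz, G\'omez-Castro, Rakotoson and Temam proved that the equation $-\Delta\omega+\vec u\cdot\nabla\omega+V\omega=f$ has a very weak solution when $f$ is integrable against the distance $\d$ to the boundary. They also proved that it is unique if $V$ is sufficiently integrable or, with no boundary condition at all, if $V\ge c\,\d^{-r}$ with $r>2$. We give a short proof of these results. It rests on one pointwise bound for the dual problem, uniform over all bounded nonnegative potentials, which follows from the Fredholm alternative and the maximum principle. The rest is monotone and dominated convergence. The proof needs no Kato inequality, no estimate on $\nabla\omega$ and no regularized flow. It covers every divergence-free $\vec u\in L^{N,1}$, without smallness, as well as the limiting exponent $r=2$.
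\end{abstract}

\section{Introduction}

Let $\O\subset\R^N$, $N\ge2$, be a bounded open set of class $C^{2,1}$, and put $\d(x)=d(x,\p\O)$ and $N'=\frac N{N-1}$. We are concerned with the equation
\begin{equation}\label{eq}
-\Delta\omega+\vec u\cdot\nabla\omega+V\omega=f\quad\text{in }\O,
\end{equation}
with or without the condition $\omega=0$ on $\p\O$. Our standing assumptions are
\begin{equation}\label{hyp}
\vec u\in L^{N,1}(\O)^N,\quad \div\vec u=0\ \text{ in }\mathcal D'(\O),\qquad
0\le V\in L^1_{\rm loc}(\O),\qquad f\in L^1(\O;\d),
\end{equation}
where the last condition means that $f\d\in L^1(\O)$. We write
\[
L\phi=-\Delta\phi+\vec u\cdot\nabla\phi,\qquad L^*\phi=-\Delta\phi-\vec u\cdot\nabla\phi,
\]
and $C^2_0(\Ob)=\{\phi\in C^2(\Ob):\phi=0\text{ on }\p\O\}$.

\begin{definition}[\textbf{Very weak solutions}]
Let $\omega\in L^{N',\infty}(\O)$ satisfy $V\omega\in L^1(\O;\d)$. We call $\omega$ a \emph{Dirichlet solution} of \eqref{eq} if
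\begin{equation}\label{vws}
\int_\O\omega\,(L^*\phi+V\phi)\,dx=\int_\O f\phi\,dx
\end{equation}
for all $\phi\in C^2_0(\Ob)$. We call it a \emph{local solution} if \eqref{vws} holds for all $\phi\in C^2_c(\O)$.
\end{definition}

For the Laplacian, this way of treating data in $L^1(\O;\d)$ goes back to Brezis (see \cite{BCMR,DR}). Equation \eqref{eq} was studied by D\'iaz, G\'omez-Castro, Rakotoson and Temam \cite{DGRT}. Their very weak solutions are the Dirichlet solutions if $V\in L^1(\O;\d)$, and the local solutions otherwise. In addition to \eqref{hyp}, they assume that $\vec u\cdot\vec n=0$ on $\p\O$ and that $\vec u\in L^{p,1}(\O)^N$, where either $p>N$, or $p=N$ and the norm of $\vec u$ is small. Their main result has two parts (Theorems 4.1 and 4.2 of the arXiv version):
\begin{enumerate}
\item[(A)] \emph{There is a very weak solution, and it is unique if $V\in L^{p,1}(\O)$.}
\item[(B)] \emph{It is also unique if $V\ge c\,\d^{-r}$ near $\p\O$ for some $c>0$ and $r>2$, although no boundary condition is then imposed.}
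\end{enumerate}

Their proof begins with a chain of $L^\infty$, first order and second order estimates for the dual problem, based on relative rearrangement and on smooth solenoidal approximations of $\vec u$. Existence then comes from weighted gradient bounds for truncations and from the theorems of Vitali and Dunford--Pettis. Part (B) comes from a Kato inequality for $L$. The closest later work is that of D\'iaz, G\'omez-Castro and Rakotoson \cite{DGR}, which builds on these same tools. Under the same assumptions on $\vec u$, it reaches $r=2$, produces a Dirichlet solution for every $V$, and proves uniqueness among solutions with $\omega/\d\in L^1(\O)$. See also \cite{DGV} for the fractional Laplacian without flow, and \cite{Ra} for potentials that are not locally integrable.

We prove, under \eqref{hyp} alone, that there is exactly one Dirichlet solution (Theorem~\ref{tA}), and that it is the only local solution when $V\ge c\,\d^{-2}$ near $\p\O$ (Theorem~\ref{tB}). These two statements contain (A) and (B). The point is that the dual problem need only be solved for the bounded potentials $V_k=\min(V,k)$, and that its solutions $\phi_k$ satisfy $|\phi_k|\le C\d$ uniformly in $k$. The error made by testing with $\phi_k$ is
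\[
\int_\O(V-V_k)\,\omega\,\phi_k\,dx,
\]
and it tends to zero because $V\omega\in L^1(\O;\d)$ is part of the definition. This replaces Kato's inequality. The same bound, applied to $L$, replaces the gradient estimates and the weak compactness arguments in the existence proof.

Several ideas are borrowed. The duality method is Stampacchia's \cite{St}; for singular potentials see Malusa and Orsina \cite{MO}. Orsina and Ponce \cite[Section 2]{OP} treat $(V-V_k)\omega$ as a vanishing source term when $\vec u=0$ and the datum is a finite measure. The use of characteristic functions as dual data to reach $L^{N',\infty}$ is as in \cite{DR,DGRT}. Lemma~\ref{cut} and the reduction to bounded $f$ by linearity come from \cite{DGR}. Combining the Fredholm alternative with a maximum principle is classical \cite[Chapter 8]{GT}, and critical drifts without smallness are treated in other settings in \cite{KT,Sa}. All the steps that involve $\vec u$ or $V$ are proved below, and no result of \cite{DGRT} or \cite{DGR} is used.

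Section 2 recalls some classical facts. Section 3 treats the dual problem, and Section 4 contains the two theorems.

\section{Notations and preliminary results}

The letter $C$ denotes constants that depend only on $\O$ and $\vec u$. Any further dependence is shown by a subscript. With $|g|_*$ the decreasing rearrangement of $|g|$, we use the Lorentz norms
\[
\|g\|_{N,1}=\int_0^{|\O|}t^{\frac1N-1}|g|_*(t)\,dt,\qquad
\|\omega\|_{N',\infty}=\sup_{E\subset\O,\ |E|>0}|E|^{-\frac1N}\int_E|\omega|\,dx .
\]
Then $\|\chi_E\|_{N,1}=N|E|^{1/N}$ and $\int_\O|g\omega|\,dx\le\|g\|_{N,1}\|\omega\|_{N',\infty}$. Moreover $L^{2N}\hookrightarrow L^{N,1}\hookrightarrow L^N$, and $C_c^\infty(\O)$ is dense in $L^{N,1}(\O)$; see \cite{BS}.

Let $X$ be the Banach space of those $\phi\in H^1_0(\O)$ whose derivatives of order at most two belong to $L^{N,1}(\O)$. We need three classical facts about $X$, all of which are also used in \cite{DGRT}.
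\begin{enumerate}
\item[(F1)] \emph{$-\Delta:X\to L^{N,1}(\O)$ is an isomorphism.} This is the $W^{2,p}$ theory of the Laplacian \cite[Theorem 9.15 and Lemma 9.17]{GT} together with Marcinkiewicz interpolation \cite[Chapter 4]{BS}.
\item[(F2)] \emph{$X\hookrightarrow C^1(\Ob)$.} This is the embedding $W^1L^{N,1}(\O)\hookrightarrow C(\Ob)$; see \cite{Stein}.
\item[(F3)] \emph{$C^2_0(\Ob)$ is dense in $X$.} Indeed, $(-\Delta)^{-1}C_c^\infty(\O)$ is dense by (F1), and it lies in $C_0^2(\Ob)$ by Schauder's theorem \cite[Theorem 6.14]{GT}.
\end{enumerate}
By (F2), the operators $L$ and $L^*$ are bounded from $X$ to $L^{N,1}(\O)$, and
\begin{equation}\label{lip}
|\phi|\le\d\,\|\nabla\phi\|_\infty\le C\d\,\|\phi\|_X\qquad\text{for }\phi\in X.
\end{equation}

A Lipschitz function vanishing on $\p\O$ is a limit in $W^{1,N'}(\O)$ of functions in $C_c^\infty(\O)$. Since $\vec u\in L^N(\O)^N$ and $\div\vec u=0$, it follows that
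\begin{equation}\label{div}
\int_\O\vec u\cdot\nabla v\,dx=0\qquad\text{for every Lipschitz $v$ with $v=0$ on }\p\O.
\end{equation}

Finally, $\d$ is of class $C^2$ near $\p\O$ \cite[Lemma 14.16]{GT}. We may therefore fix $\rho\in C^2_0(\Ob)$ that is positive in $\O$ and equal to $\d$ near $\p\O$. Then $C^{-1}\d\le\rho\le C\d$.

\section{The dual problem with a bounded potential}

\begin{proposition}[\textbf{A bound independent of the potential}]\label{dual}
Let $0\le W\in L^\infty(\O)$.
\begin{enumerate}
\item[(a)] If $\phi\in X$ and $(L^*+W)\phi\ge0$, then $\phi\ge0$.
\item[(b)] $L^*+W:X\to L^{N,1}(\O)$ is an isomorphism.
\item[(c)] If $\phi\in X$ and $(L^*+W)\phi=g$, then $|\phi|\le C\d\,\|g\|_{N,1}$, with $C$ independent of $W$.
\end{enumerate}
The same statements hold for $L$.
\end{proposition}

\begin{proof}
(a) Multiply by $\phi_-=\max(-\phi,0)$ and integrate by parts:
\[
0\le-\int_\O|\nabla\phi_-|^2dx+\frac12\int_\O\vec u\cdot\nabla(\phi_-^2)\,dx-\int_\O W\phi_-^2\,dx .
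\]
The middle term vanishes by \eqref{div}. Hence $\phi_-=0$.

(b) Consider the map $\phi\mapsto\vec b\cdot\nabla\phi-W\phi$ from $X$ to $L^{N,1}(\O)$. It is compact for every bounded field $\vec b$, because $W^{2,N}(\O)\hookrightarrow W^{1,2N}(\O)$ is compact. By (F2),
\[
\|(\vec u-\vec b)\cdot\nabla\phi\|_{N,1}\le C\|\vec u-\vec b\|_{N,1}\|\phi\|_X .
\]
So for $\vec b=\vec u$ the map is a norm limit of compact operators, and is compact. Thus $L^*+W$ is a compact perturbation of the isomorphism $-\Delta$. It is injective by (a), and the Fredholm alternative shows that it is an isomorphism.

(c) By (b) with $W=0$, there is $\psi\in X$ with $L^*\psi=|g|$ and $\|\psi\|_X\le C\|g\|_{N,1}$. By (a) we have $\psi\ge0$, so that
\[
(L^*+W)(\psi\pm\phi)=|g|\pm g+W\psi\ge0 .
\]
Using (a) again and \eqref{lip}, we get $|\phi|\le\psi\le C\d\,\|g\|_{N,1}$.

For $L$, replace $\vec u$ by $-\vec u$.
\end{proof}

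\section{Very weak solutions with and without a boundary condition}

\subsection{Existence and uniqueness for a locally integrable potential}

\begin{theorem}[\textbf{The Dirichlet problem}]\label{tA}
Assume \eqref{hyp}. Then \eqref{eq} has exactly one Dirichlet solution $\omega$. It is nonnegative if $f\ge0$, and
\begin{equation}\label{est}
\|\omega\|_{N',\infty}+\int_\O V|\omega|\d\,dx\le C\int_\O|f|\d\,dx ,
\end{equation}
with $C$ independent of $V$ and $f$.
\end{theorem}

The proof uses two lemmas.

\begin{lemma}[\textbf{A priori estimate}]\label{apriori}
Every Dirichlet solution satisfies $\|\omega\|_{N',\infty}\le C\int_\O|f|\d\,dx$. Every nonnegative Dirichlet solution satisfies \eqref{est}.
\end{lemma}

\begin{proof}
Both sides of \eqref{vws} are continuous in $\phi\in X$, by H\"older's inequality and \eqref{lip}. By (F3), the identity \eqref{vws} therefore holds for all $\phi\in X$.

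Let $E\subset\O$ be measurable, let $V_k=\min(V,k)$, and let $\phi_k\in X$ solve
\[
(L^*+V_k)\phi_k=\chi_E\sign\omega .
\]
Proposition~\ref{dual} gives $|\phi_k|\le C|E|^{1/N}\d$ for all $k$. Taking $\phi=\phi_k$ in \eqref{vws}, we find
\begin{align*}
\int_E|\omega|\,dx&=\int_\O f\phi_k\,dx-\int_\O(V-V_k)\,\omega\,\phi_k\,dx\\
&\le C|E|^{\frac1N}\Big(\int_\O|f|\d\,dx+\int_\O(V-V_k)|\omega|\d\,dx\Big).
\end{align*}
The last integral tends to zero by dominated convergence, since $V|\omega|\d\in L^1(\O)$. This proves the first assertion.

For the second, take $\phi=\rho$ in \eqref{vws}:
\[
\int_\O V\omega\rho\,dx\le\int_\O|f|\rho\,dx+\|\omega\|_{N',\infty}\|L^*\rho\|_{N,1}\le C\int_\O|f|\d\,dx.\qedhere
\]
\end{proof}

\begin{lemma}[\textbf{Cutting off test functions}]\label{cut}
A local solution $\omega$ with $\omega/\d\in L^1(\O)$ is a Dirichlet solution.
\end{lemma}

\begin{proof}
Fix a smooth $\eta:\R\to[0,1]$ with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$, and let $\eta_\eps=\eta(\rho/\eps)$. The derivatives of $\eta_\eps$ vanish outside $\{\eps\le\rho\le2\eps\}$, so $|\nabla\eta_\eps|\le C/\d$ and $|\Delta\eta_\eps|\le C/\d^2$.

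Let $\phi\in C^2_0(\Ob)$ and $\phi_\eps=\eta_\eps\phi\in C^2_c(\O)$. Since $|\phi|\le C_\phi\d$, the product rule gives, uniformly in $\eps$,
\[
|\phi_\eps|\le C_\phi\,\d,\qquad|\nabla\phi_\eps|\le C_\phi,\qquad|\Delta\phi_\eps|\le C_\phi/\d .
\]
When \eqref{vws} is written for $\phi_\eps$, its integrands are therefore dominated by
\[
C_\phi\big(|\omega|/\d+|\vec u|\,|\omega|+V|\omega|\d+|f|\d\big)\in L^1(\O).
\]
On each compact subset of $\O$ we have $\phi_\eps=\phi$ for small $\eps$. Letting $\eps\to0$ gives \eqref{vws} for $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tA}]
Uniqueness follows from Lemma~\ref{apriori}, applied to the difference of two solutions. Writing $f=f_+-f_-$, we see that it remains to construct a nonnegative Dirichlet solution for each $f\ge0$. The estimate \eqref{est} then follows from the same lemma.

\emph{Step 1: $f\ge0$ is bounded.} By Proposition~\ref{dual} there are $\omega_k\in X$ with
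\[
(L+V_k)\omega_k=f,\qquad 0\le\omega_k\le C_f\,\d .
\]
Since $(L+V_{k+1})(\omega_k-\omega_{k+1})=(V_{k+1}-V_k)\omega_k\ge0$, the sequence $\omega_k$ decreases to a function $\omega$ with $0\le\omega\le C_f\,\d$. Green's formula and \eqref{div}, with $v=\omega_k\phi$, give
\begin{equation}\label{approx}
\int_\O\omega_k\,(L^*\phi+V_k\phi)\,dx=\int_\O f\phi\,dx\qquad\text{for all }\phi\in C^2_0(\Ob).
\end{equation}
Lemma~\ref{apriori}, for the potential $V_k$, yields $\int_\O V_k\omega_k\d\,dx\le C\int_\O f\d\,dx$. Hence $V\omega\in L^1(\O;\d)$ by Fatou's lemma.

If $\phi\in C^2_c(\O)$, the integrand on the left of \eqref{approx} is dominated by $C_f(|L^*\phi|+V|\phi|)\in L^1(\O)$. Letting $k\to\infty$ shows that $\omega$ is a local solution. Since $\omega/\d$ is bounded, it is a Dirichlet solution by Lemma~\ref{cut}.

\emph{Step 2: $0\le f\in L^1(\O;\d)$.} Apply Step 1 to the data $\min(f,j)-\min(f,j-1)$ for $j=1,\dots,n$, and add the solutions. This gives a nondecreasing sequence of Dirichlet solutions $w_n\ge0$ with data $\min(f,n)$. By Lemma~\ref{apriori} and monotone convergence, $\omega=\lim w_n$ satisfies \eqref{est}. In particular $\omega\,(|L^*\phi|+V|\phi|)\in L^1(\O)$ for every $\phi\in C^2_0(\Ob)$. Since $0\le w_n\le\omega$, dominated convergence gives \eqref{vws}.
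\end{proof}

\subsection{Uniqueness without boundary condition when $V\ge c\,\d^{-2}$}

\begin{theorem}[\textbf{Very singular potentials}]\label{tB}
Assume \eqref{hyp}, and that $V\ge c\,\d^{-r}$ near $\p\O$ for some $c>0$ and $r\ge2$. Then \eqref{eq} has exactly one local solution, namely the Dirichlet solution.
\end{theorem}

\begin{proof}
Choose $0<\d_0\le1$ such that $V\ge c\,\d^{-r}\ge c\,\d^{-2}$ on $\{\d<\d_0\}$. Every local solution satisfies
\[
|\omega|/\d\le c^{-1}V|\omega|\d+\d_0^{-1}|\omega|\in L^1(\O).
\]
By Lemma~\ref{cut} it is a Dirichlet solution, and Theorem~\ref{tA} applies.
\end{proof}

\begin{remark}
A Dirichlet solution is also a local solution, so Theorem~\ref{tA} gives the existence in (A). It gives the uniqueness in (A) because $L^{p,1}(\O)\subset L^1(\O;\d)$. Theorem~\ref{tB} contains (B). The proof of the main result of \cite{DGRT} is thus complete.
\end{remark}

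The comparison principle that accompanies (B) in \cite[Theorem 4.3]{DGRT} follows in the same way. The assumption $\omega\in W^{1,1}_{\rm loc}(\O)$ made there is not needed.

\begin{corollary}[\textbf{Comparison principle}]
Let $\omega\in L^{N',\infty}(\O)$ satisfy $\omega/\d\in L^1(\O)$ and $-\Delta\omega+\div(\vec u\,\omega)\le0$ in $\mathcal D'(\O)$. Then $\omega\le0$.
\end{corollary}

\begin{proof}
By mollifying $\phi$, we have $\int_\O\omega L^*\phi\,dx\le0$ for all nonnegative $\phi\in C^2_c(\O)$. The cut-off in the proof of Lemma~\ref{cut} preserves signs, so this extends to all nonnegative $\phi\in C^2_0(\Ob)$.

Let $\psi\in X$ solve $L^*\psi=\chi_{\{\omega>0\}}$, so that $\psi\ge0$. Take $\psi_n\in C^2_0(\Ob)$ with $\psi_n\to\psi$ in $X$. By \eqref{lip}, $\eps_n=\sup_\O|\psi_n-\psi|/\rho$ tends to zero. As $\psi_n+\eps_n\rho\ge\psi\ge0$, we obtain
\[
\int_\O\omega_+\,dx=\lim_{n\to\infty}\int_\O\omega\,L^*(\psi_n+\eps_n\rho)\,dx\le0.\qedhere
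\]
\end{proof}

\subsection{Final remarks}

\begin{remark}
The exponent $2$ in Theorem~\ref{tB} cannot be lowered. Let $V=f=\d^{-r}$ with $r<2$, so that $f\in L^1(\O;\d)$. By \eqref{div}, the constant $1$ is a local solution. It is not the Dirichlet solution, because $\int_\O L^*\rho\,dx=\mathcal H^{N-1}(\p\O)\ne0$.
\end{remark}

\begin{remark}
The constant in \eqref{est} depends on $\vec u$ through the norm of $(L^*)^{-1}$, which the Fredholm alternative does not make explicit. The paper \cite{DGRT} also contains results on $\nabla\omega$ and on the borderline integrability $\omega\in L^{N'}(\O)$. We have not reproved them, since the argument above does not use them.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BS} C. Bennett and R. Sharpley, \emph{Interpolation of Operators}, Academic Press, 1988.

\bibitem{BCMR} H. Brezis, T. Cazenave, Y. Martel and A. Ramiandrisoa, Blow up for $u_t-\Delta u=g(u)$ revisited, \emph{Adv. Differential Equations} 1 (1996), 73--90.

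\bibitem{DGR} J.I. D\'iaz, D. G\'omez-Castro and J.M. Rakotoson, Existence and uniqueness of solutions of Schr\"odinger type stationary equations with very singular potentials without prescribing boundary conditions and some applications, \emph{Differ. Equ. Appl.} 10 (2018); arXiv:1710.06679.

\bibitem{DGRT} J.I. D\'iaz, D. G\'omez-Castro, J.M. Rakotoson and R. Temam, Linear diffusion with singular absorption potential and/or unbounded convective flow: the weighted space approach, \emph{Discrete Contin. Dyn. Syst.} 38 (2018), 509--546; arXiv:1710.07048.

\bibitem{DGV} J.I. D\'iaz, D. G\'omez-Castro and J.L. V\'azquez, The fractional Schr\"odinger equation with general nonnegative potentials. The weighted space approach, \emph{Nonlinear Anal.} 177 (2018); arXiv:1804.08398.

\bibitem{DR} J.I. D\'iaz and J.M. Rakotoson, On the differentiability of very weak solutions with right-hand side data integrable with respect to the distance to the boundary, \emph{J. Funct. Anal.} 257 (2009), 807--831.

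\bibitem{GT} D. Gilbarg and N.S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{KT} H. Kim and T.-P. Tsai, Existence, uniqueness, and regularity results for elliptic equations with drift terms in critical weak spaces, arXiv:1811.03201.

\bibitem{MO} A. Malusa and L. Orsina, Existence and regularity results for relaxed Dirichlet problems with measure data, \emph{Ann. Mat. Pura Appl.} 170 (1996), 57--87.

\bibitem{OP} L. Orsina and A.C. Ponce, On the nonexistence of Green's function and failure of the strong maximum principle, \emph{J. Math. Pures Appl.} 134 (2020); arXiv:1808.07267.

\bibitem{Ra} J.M. Rakotoson, Potential-capacity and some applications, arXiv:1812.04061.

\bibitem{Sa} G. Sakellaris, On scale invariant bounds for Green's function for second order elliptic equations with lower order coefficients and applications, arXiv:1904.04770.

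\bibitem{St} G. Stampacchia, Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus, \emph{Ann. Inst. Fourier} 15 (1965), 189--258.

\bibitem{Stein} E.M. Stein, Editor's note: the differentiability of functions in $\R^n$, \emph{Ann. of Math.} 113 (1981), 383--385.

\end{thebibliography}

\end{document}
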